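\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\target}{\hat t}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\hgt}{\operatorname{height}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\CMSO}{\textnormal{CMSO}}
\newcommand{\MSOcomp}{\textnormal{CMSO}\ensuremath{[\lessgtr]}}
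\newcommand{\boxall}{{\setlength{\fboxsep}{1pt}\fbox{$\scriptstyle\forall$}}}
\newcommand{\blockMSO}{\boxall\textnormal{CMSO}}
\newcommand{\wideMSO}{\boxall\ensuremath{^{\star}}\textnormal{CMSO}}

\title{A Trichotomy for the Approximate Evaluation of\\ Quantitative Second Order Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dreier, Ganian and Hamm extended Courcelle's theorem to queries that compare the weights of sets, at the price of satisfying each comparison only up to a factor $1+\eps$. In their logic, a block of universally quantified sets may be measured on one side of one comparison. They also proved hardness for two comparisons that each measure such sets on both sides.

We extend their meta-theorem in two ways. A block may contain any number $d$ of one-sided comparisons, or it may contain one two-sided comparison. On graphs of bounded cliquewidth or treewidth we obtain fixed-parameter approximation schemes for all such queries. For one comparison the dependence on $1/\eps$ stays polynomial. For $d\ge2$ it is $2^{\tilde{\bigoh}((1/\eps)^{d-1})}$, which is optimal under the Exponential Time Hypothesis up to logarithmic factors in the exponent.

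We also show that nothing further is possible. A two-sided comparison together with a one-sided one is W[1]-hard to approximate within any constant, even on trees, and so is a single comparison with a constant after a second quantifier alternation. This classifies all fragments defined by the number of comparisons and the alternation levels of their two sides.
\end{abstract}

\tableofcontents

\section{Introduction}

By Courcelle's theorem~\cite{Courcelle90} and its extensions~\cite{ArnborgLS91,CourcelleMR00}, one can efficiently optimize a linear function over the solutions of a formula of counting monadic second order logic (\CMSO) on graphs of bounded treewidth. The same holds for bounded cliquewidth if edge sets are not quantified. The logic cannot say that one set is larger than another. Adding such \emph{weight comparisons} gives a logic \MSOcomp{} whose exact evaluation is hard already on trees.

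Dreier, Ganian and Hamm~\cite{DGH} recovered tractability by allowing each comparison to be off by a factor $1+\eps$. Their meta-theorem applies to a fragment \blockMSO{} built from \emph{blocks} $\forall\bar Y\chi$ in which the sets $\bar Y$ are measured on only one side of only one comparison. They also proved that approximation becomes W[1]-hard once a block has two comparisons, each with $\bar Y$ on both sides.

Many natural constraints fall between these two results. With $\psi$ a \CMSO-formula, three basic examples are
\begin{align}
&\forall Y\ \bigl(\psi(X,Y)\ \lor\ w(Y)\le w'(Y)\bigr),\label{ex:two}\\
&\forall Y\ \bigl(\psi(X,Y)\ \lor\ w_0(Y)\le c_0\ \lor\ c_1<w_1(Y)\ \lor\dots\lor\ c_s<w_s(Y)\bigr),\label{ex:many}\\
&\forall Y\,\exists Z\ \bigl(\psi(X,Y,Z)\ \land\ w(Z)\le c\bigr).\label{ex:deep}
\end{align}
The first describes, for instance, individual vertex capacities. The second says that an adversary with $s$ budgets cannot earn more than $c_0$. The third says that every attack has a cheap repair. In this work we determine the approximability of these and of all other patterns of comparisons.

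\subsection{Overview of Our Contribution}

\paragraph{Approximation Framework.}
We use the notion of approximation from~\cite{DGH}. A query consists of a constraint $\phi$ and a linear target. An approximate answer consists of two tuples of sets. The \emph{eager} one satisfies a slightly loosened constraint and is at least as good as the optimum. The \emph{conservative} one satisfies $\phi$ itself and is at least as good as the optimum of a slightly tightened constraint.

\paragraph{A Larger Tractable Fragment.}
A comparison in a block $\forall\bar Y\chi$ is \emph{one-sided} if variables of $\bar Y$ occur on exactly one of its sides, and \emph{two-sided} if they occur on both. Our logic \wideMSO{} admits blocks with any number of one-sided comparisons, and blocks with one two-sided comparison and no other comparison involving $\bar Y$. It contains \blockMSO{} as well as (\ref{ex:two}) and (\ref{ex:many}). We give a fixed-parameter approximation scheme for all of \wideMSO{}, with the same dependence on the size of the graph as in~\cite{DGH}.

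\paragraph{A Complete Classification.}
Write a formula as $\exists\bar X_0\forall\bar X_1\exists\bar X_2\cdots\chi$. The variables in $\bar X_i$ have \emph{level} $i$, and free variables have level $0$. A term has the largest level of its variables. Call a comparison \emph{deep} if one of its sides has positive level.

\begin{theorem}[Simplified Main Result]\label{thm:simple}
Fix the number of comparisons and the levels of their two sides, and let $d$ be the number of deep comparisons. Consider the approximate evaluation of all such queries, parameterized by cliquewidth and formula length, with numbers encoded in unary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If no level exceeds $1$ and $d\le1$, there is a fixed-parameter approximation scheme whose running time is polynomial in $1/\eps$.
\item If no level exceeds $1$, $d\ge2$, and every comparison has a side of level $0$, there is a fixed-parameter approximation scheme with dependence $2^{\tilde{\bigoh}((1/\eps)^{d-1})}$ on $\eps$. Dependence $2^{o((1/\eps)^{d-1})}$ would refute the Exponential Time Hypothesis.
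\item In all other cases the problem is \textup{W[1]}-hard for every constant accuracy, even on trees.
\end{enumerate}
\end{theorem}

The results of~\cite{DGH} cover the part of (i) in which the deep comparison is one-sided, and the part of (iii) in which two comparisons have positive level on both sides. To our knowledge, the remaining cases are new. In particular, (\ref{ex:deep}) is hard. The theorem classifies fragments, so an individual formula in a hard fragment may well be easy. Precise statements are in Section~\ref{sec:meta}.

\subsection{Proof Techniques and Technical Challenges}

\paragraph{Basic Idea.}
As in~\cite{DGH}, we run a dynamic program over a decomposition of depth $\bigoh(\log n)$. Its records describe what the universal player can achieve against a partial solution. For one comparison $t\le t'$, it suffices to remember, for every \CMSO-type, a rounded pair $(t,t')$ of largest difference. This also handles two-sided comparisons.

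For $d$ comparisons, the universal player has a whole Pareto set of vectors in $\R^d$. Rounding at each of the $\log n$ levels requires precision $\eps/\log n$. A record then takes at least $(\log n/\eps)^{d-1}$ bits, and the number of records is too large already for $d=2$. We need to replace $\log n$ by a power of $\log\log n$. This takes two steps.

\paragraph{Small Vectors.}
Among the very small achievable vectors we keep only one extreme vector for each of $\bigoh(1/\eps)^{d-1}$ directions. A single extreme vector may be far from the vector it replaces. However, we can make the replacements one at a time and always choose the direction opposite to the current error. The total error then stays below $\eps$. The outcome is that every strategy of the universal player can be imitated by a sum of only $(\log n/\eps)^{\bigoh(1)}$ stored vectors.

\paragraph{Large Vectors.}
Such a short sum can be evaluated with nesting depth polylogarithmic in its length, if we contract paths of the decomposition by pointer jumping. So few nested roundings allow a coarse grid. Pointer jumping passes information both up and down the tree, and our dynamic program therefore guesses its records and checks them locally.

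\paragraph{Hardness.}
All four W[1]-hardness proofs use one tree. Each leaf guesses a clique, and the ancestor of height $j$ announces the $j$th symbols of an error-correcting encoding of its vertices. The logic cannot match the height of an ancestor with a position in a codeword. We show that each of the four minimal forbidden patterns of comparisons can do so on average, which is enough.

\paragraph{Article Structure.}
Sections~\ref{sec:prelims} and~\ref{sec:logic} contain the definitions, Section~\ref{sec:meta} the meta-theorems, and Section~\ref{sec:problems} some applications. The algorithm is developed in Sections~\ref{sec:testers}--\ref{sec:final}. The lower bounds are proved in Section~\ref{sec:hardness}.

\subsection{Related Work}

The closest work is~\cite{DGH}, from which we take the logic \MSOcomp{}, the notion of an approximate answer, and the use of geometric rounding on balanced decompositions. It builds on the approximation schemes of Lampis~\cite{Lampis14} and on the approximate first order queries of Dreier and Rossmanith~\cite{DreierR21}. Exact evaluation of monadic second order logic with cardinality constraints was studied in~\cite{Szeider11,GanianO13,KnopKMT19}. Recently, Gima~\cite{Gima26} gave exact fixed-parameter algorithms for \CMSO{} with predicates saying that a set is an optimal solution of a fixed formula. These predicates do not provide arbitrary thresholds.

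Several of our tools are classical. These are approximate Pareto sets~\cite{PapadimitriouY00}, extreme points in a net of directions~\cite{AgarwalHV04}, steering against an accumulated error~\cite{Blackwell56}, pointer jumping and tree contraction~\cite{MillerR85}, and greedy codes~\cite{Gilbert52}. The idea of marking the positions of a word by exponentially spaced sizes comes from the hardness proof in~\cite{DGH}.

\section{Preliminaries}\label{sec:prelims}

We let $\N=\{0,1,\dots\}$ and $[i]=\{1,\dots,i\}$. Logarithms are binary. For sets of vectors, $S+S'$ is the set of all pairwise sums. Graphs have vertex colors and weight functions $w_i\colon V(G)\to\N$, and $w_i(W)=\sum_{v\in W}w_i(v)$. We write $n=|V(G)|$ and assume $n\ge4$. The logic $\CMSO_1$ quantifies over vertices and vertex sets. The logic $\CMSO_2$ also quantifies over edges and edge sets, which may then carry colors and weights. The letter $f$ denotes a computable function of the formula length and the width of the graph, and may grow from line to line.

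\subsection{Decompositions and Automata}

We need two known results. The first combines~\cite{FominK22,Korhonen21,CorneilR05} with the balancing of~\cite{CourcelleV03}; see~\cite[Section~2]{DGH}.

\begin{fact}\label{fact:dec}
Given a graph $G$ of cliquewidth $k$, one can compute in time $f(k)n^2$ a cliquewidth expression for $G$ with $f(k)$ labels, size $f(k)n$ and depth at most $f(k)\log n$. If $G$ has treewidth $k$, such an expression for the graph obtained by subdividing all edges can be computed in time $f(k)n\log n$.
\end{fact}

Suppressing the unary operations of the expression gives a rooted tree $T$ with leaf set $V(G)$ and height $h\le f\log n$. Every inner node $v$ has two children, denoted $v_1,v_2$. A tuple $\bar U$ of vertex sets assigns to each leaf a \emph{letter} in $\{0,1\}^{|\bar U|}$ that records its memberships. The second fact is the automaton form of the theorem of Courcelle, Makowsky and Rotics~\cite{CourcelleMR00}.

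\begin{fact}\label{fact:aut}
For a $\CMSO_1$-formula $\psi(\bar Z)$ one can compute in time $f\cdot n$ a set $Q$ of at most $f$ states, a subset $Q^-\subseteq Q$, a map from letters to $Q$ for every leaf, and an operation $*_v\colon Q^2\to Q$ for every inner node, with the following property. Given $\bar U$, let $q_v$ be the image of the letter of $v$ if $v$ is a leaf, and $q_v=q_{v_1}*_vq_{v_2}$ otherwise. Then $G\not\models\psi(\bar U)$ if and only if $q_\rt\in Q^-$.
\end{fact}

For two families $S,S'$ of sets of vectors, both indexed by $Q$, we define
\[
(S\otimes_vS')(q)=\bigcup_{q_1*_vq_2=q}\bigl(S(q_1)+S'(q_2)\bigr).
\]

\subsection{Rounding}

Let $0<\delta\le1$ and let $\zeta$ be a power of two, possibly with negative exponent. With $p$ the least integer such that $2^{1-p}\le\delta$, we use the floating point numbers
\[
\F(\delta,\zeta)=\{a\,2^e\zeta\mid a,e\in\N,\ a\le2^p\}.
\]

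\begin{observation}\label{obs:float}
The set $\F(\delta,\zeta)$ is contained in $\zeta\N$ and contains all powers of two that are at least $\zeta$. For $U\ge2\zeta$, it has $\bigoh(\log(U/\zeta)/\delta)$ elements up to $U$. Rounding a number of $\zeta\N$ up or down to $\F(\delta,\zeta)$ changes it by a factor of at most $1+\delta$.
\end{observation}

\section{Extended Logics}\label{sec:logic}

\subsection{Comparisons and Approximation}

A \emph{weight term} has the form $a+\sum_{i,j}a_{ij}w_i(X_j)$ with $a,a_{ij}\in\N$. A \emph{comparison} has the form $t\le t'$ or $t<t'$ for weight terms $t,t'$. The logic \MSOcomp{} adds comparisons to \CMSO{} as atoms, which never occur below a negation. In the length $|\phi|$, every coefficient counts as one symbol. We assign the constant $a$ of a term to one fixed vertex. A term is then a sum of \emph{contributions} of the vertices, each depending only on the vertex and its letter.

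A \emph{query} $(\phi,\target)$ consists of a formula $\phi(\bar X)$ and a \emph{target} $\target(\bar X)$, which is a weight term with arbitrary integer coefficients. We write $\opt(\phi)$ for the largest target value of a solution of $\phi$ in $G$, and $\opt(\phi)=-\infty$ if there is none. The number $M$ is two plus the largest absolute value of a coefficient of the query or a weight of $G$.

For $\gamma>0$, let $\phi[\gamma]$ arise from $\phi$ by multiplying the right side of every comparison by $\gamma$. Then $\phi[\gamma]$ implies $\phi[\gamma']$ whenever $\gamma\le\gamma'$. The $\alpha$-loosening and $\alpha$-tightening of~\cite{DGH} are $\phi[\alpha^2]$ and $\phi[\alpha^{-2}]$.

\begin{definition}[\cite{DGH}]
For $\alpha\ge1$, an \emph{$\alpha$-approximate answer} is a pair $(\bar W^-,\bar W^+)$. Each of the two is a tuple of sets or the symbol $\bot$, where $\target(\bot)=-\infty$. We require that
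\begin{itemize}
\item $\target(\bar W^-)\ge\opt(\phi[\alpha^{-2}])$, and $G\models\phi(\bar W^-)$ unless $\bar W^-=\bot$;
\item $\target(\bar W^+)\ge\opt(\phi)$, and $G\models\phi[\alpha^2](\bar W^+)$ unless $\bar W^+=\bot$.
\end{itemize}
\end{definition}

\subsection{Our Tractable Fragment}

\begin{definition}
A \emph{block} is a formula $\forall\bar Y\chi(\bar X\bar Y)$ in which the comparisons mention only variables of $\bar X\bar Y$. The tuple $\bar Y$ may be empty. A comparison is \emph{universal} if it mentions a variable of $\bar Y$. A block is \emph{admissible} if it has at most one occurrence of a universal comparison, or if all its universal comparisons are one-sided.

The logic \wideMSO{} is the closure of the admissible blocks under conjunction, disjunction and existential quantification. The \emph{breadth} of a formula is the least $d\ge1$ such that each of its blocks has at most $d$ occurrences of universal comparisons.
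\end{definition}

The formulas of \blockMSO{} are those of breadth one without a two-sided comparison.

\subsection{Profiles}

Every \MSOcomp-formula can be written as $\exists\bar X_0\forall\bar X_1\exists\bar X_2\cdots\chi$, where $\chi$ is a positive Boolean combination of \CMSO-formulas and comparisons, and some tuples may be empty. Levels are defined as in the introduction; constant terms have level $0$. The \emph{type} of a comparison $t\le t'$ or $t<t'$ is the pair formed by the levels of $t$ and $t'$.

\begin{definition}
A \emph{profile} $\Pi$ is a finite multiset of pairs from $\N^2$. A formula of the above form \emph{fits} $\Pi$ if its occurrences of comparisons can be mapped injectively to $\Pi$ so that the type of each is coordinatewise at most its image.
\end{definition}

\section{Our Algorithmic Meta-Theorems}\label{sec:meta}

\begin{theorem}[Approximation of \wideMSO]\label{thm:main}
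Given a \wideMSO$_1$-query $(\phi,\target)$ of breadth $d$, an accuracy $0<\eps\le1/2$ and a graph $G$, one can compute a $(1+\eps)$-approximate answer in time
\begin{align*}
&\Bigl(\frac{\log M}{\eps}\Bigr)^{f}\cdot n^2&&\text{if }d=1,\\[2pt]
&2^{\,f\cdot(1/\eps)^{d-1}\log^{4d}(1/\eps)}\cdot(\log M)^f\cdot n^2&&\text{if }d\ge2,
\end{align*}
where $f=f(|\phi|,\cw(G))$ is computable. The same holds for \wideMSO$_2$-queries with $f=f(|\phi|,\tw(G))$ and $n^{1.001}$ in place of $n^2$.
\end{theorem}

For breadth one this is the running time of~\cite{DGH}, and their result on exact evaluation extends as well.

\begin{corollary}\label{cor:exact}
Queries of breadth one can be answered exactly in time $(M+n)^f$.
\end{corollary}

The next theorem is the formal version of Theorem~\ref{thm:simple}. ETH denotes the Exponential Time Hypothesis~\cite{ImpagliazzoP01}, which implies that \textsc{3-Sat} with $N$ variables cannot be solved in time $2^{o(N)}$.

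\begin{theorem}[Trichotomy]\label{thm:tri}
Let $\Pi$ be a profile with exactly $d$ pairs different from $(0,0)$. Consider the problem of computing approximate answers to $\CMSO_1[\lessgtr]$-queries that fit $\Pi$, and let $f=f(|\phi|,\cw(G))$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If all entries of $\Pi$ are at most $1$ and $d\le1$, accuracy $1+\eps$ is achieved in time $(\log M/\eps)^f\cdot n^2$.
\item If all pairs of $\Pi$ lie in $\{(0,0),(0,1),(1,0)\}$ and $d\ge2$, accuracy $1+\eps$ is achieved in time
\[2^{\,f\cdot(1/\eps)^{d-1}\log^{4d}(1/\eps)}\cdot(\log M)^f\cdot n^2.\]
Even on forests and for formulas of bounded length, time $2^{o((1/\eps)^{d-1})}(n+M)^{\bigoh(1)}$ is impossible under ETH, and time $(n+M+1/\eps)^{\bigoh(1)}$ is impossible unless $\textup{P}=\textup{NP}$.
\item Otherwise, for every constant $\alpha\ge1$, computing $\alpha$-approximate answers is \textup{W[1]}-hard parameterized by $|\phi|$, even on trees with $M\le n^{\bigoh(1)}$.
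\end{enumerate}
\end{theorem}

\section{Implications for Specific Problems}\label{sec:problems}

We describe the eager solutions, after rescaling $\eps$ by a constant. Conservative solutions are obtained in the same way.

\subsection{Capacitated Problems}
In \textsc{Capacitated Dominating Set}, an existentially quantified edge set assigns the vertices to their dominators. The capacities $c$ are enforced by the block
\[
\forall Y\,\forall A\ \bigl(\text{``$Y$ is not a single dominator with assigned set $A$''}\ \lor\ |A|\le c(Y)\bigr).
\]
This is one two-sided comparison. On bounded treewidth we thus find a solution of at most the optimal size that exceeds each capacity $c(v)$ by at most $\eps c(v)$. This guarantee is due to Lampis~\cite{Lampis14}. The meta-theorem of~\cite{DGH} gave only the additive error $\eps\max_vc(v)$, and its authors noted that they could not derive the relative error from it.

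\subsection{Secure Sets}
A nonempty vertex set $X$ is \emph{secure} if $|N[Y]\setminus X|\le|N[Y]\cap X|$ for all $Y\subseteq X$, where $N[Y]$ is the closed neighborhood. Finding a smallest secure set is W[1]-hard and in XP when parameterized by treewidth~\cite{BliemW18}. Quantifying universally over $Y$ and the two sets being compared gives a block with one two-sided comparison.

\begin{corollary}
In time $(1/\eps)^{f(\cw(G))}n^2$ one can find a nonempty set $X$, no larger than a smallest secure set, with $|N[Y]\setminus X|\le(1+\eps)|N[Y]\cap X|$ for all $Y\subseteq X$. A smallest secure set can be found in time $n^{f(\cw(G))}$.
\end{corollary}

\subsection{Interdiction with Several Budgets}
Fix a $\CMSO_1$-property $\pi$ of vertex sets, such as being independent or connected, and a number $s\ge1$. A leader deletes a set $X$ of minimum cost. Afterwards there must be no set $Y\subseteq V(G)\setminus X$ with property $\pi$, profit $w_0(Y)>c_0$, and $w_i(Y)\le c_i$ for all $i\in[s]$. This is constraint (\ref{ex:many}), which has breadth $s+1$.

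\begin{corollary}
On graphs of bounded cliquewidth, one can find in time $2^{\tilde{\bigoh}(\eps^{-s})}(\log M)^{\bigoh(1)}n^2$ a set $X$ of at most the optimal cost such that every remaining $Y$ with property $\pi$ and $w_i(Y)\le c_i/(1+\eps)$ for all $i\in[s]$ has profit at most $(1+\eps)c_0$.
\end{corollary}

Some slack in the budgets is necessary. With exact budgets and $s\ge2$, the remaining profit is NP-hard to approximate below $4/3$ even without any graph structure~\cite{ChenWZ22}.

\part*{Proofs}

\section{Testers and Single Comparisons}\label{sec:testers}

Until Section~\ref{sec:final} we fix $G$, the tree $T$, the free variables $\bar X$, an integer $b\ge2$, and $\beta=1+1/b$.

\subsection{Definition of Testers}

\begin{definition}
A \emph{tester} consists of a finite set of \emph{labels}, some of which are \emph{accepting}, together with local rules. At a leaf, the rule lists the allowed pairs of a letter and a label. At an inner node $v$, it lists the allowed triples of labels of $v,v_1,v_2$. We require that each assignment $\bar W$ to $\bar X$ admits exactly one labeling of $T$ that obeys all rules. The tester \emph{accepts} $\bar W$ if the root label of this labeling is accepting. Its \emph{size} is the number of labels.

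It is a \emph{$\beta$-tester for $\phi$} if it accepts all solutions of $\phi$ and only solutions of $\phi[\beta]$.
\end{definition}

\begin{observation}\label{obs:dp}
If $\phi$ is a positive Boolean combination of formulas with $\beta$-testers, then the product of these testers yields a $\beta$-tester for $\phi$. Given a tester of size $\sigma$, one can find an accepted tuple of largest target value, or conclude that there is none, with $\bigoh(n(\sigma^3+2^{|\bar X|}\sigma))$ arithmetic operations.
\end{observation}

\begin{proof}
For the first claim, evaluate the Boolean combination on the root labels. For the second, compute bottom-up, for each node $v$ and each label, the best assignment to the leaves below $v$ that admits a labeling of the subtree which obeys all its rules and gives $v$ that label.
\end{proof}

Both testers below can be written down in time $n\,(\sigma\log(Mn))^{\bigoh(1)}$, where $\sigma$ is the stated bound on their size. This will be apparent from their rules.

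\subsection{One Comparison}

\begin{lemma}\label{lem:single}
Let $\psi$ be a $\CMSO_1$-formula and let $t,t'$ be weight terms over $\bar X\bar Y$. Then $\forall\bar Y(\psi\lor t\le t')$ has a $\beta$-tester of size $(b\log(Mn))^f$.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:aut} to $\psi$ and fix an assignment to $\bar X$. For a node $v$, consider all assignments to $\bar Y$ on the leaves below $v$ that lead to state $q$ at $v$. Let $S_v(q)$ be the set of the resulting total contributions of these leaves to the pair $(bt,(b+1)t')$. Then $S_v=S_{v_1}\otimes_vS_{v_2}$ at inner nodes.

Let $\delta=1/(4b(h+1))$ and $\rho=(1+\delta)^{h+1}$, so that $\rho^2\le\beta$. The label of $v$ is a family of sets $P_v(q)$ with at most one element each. The \emph{candidates} for $P_v(q)$ are the elements of $S_v(q)$ at a leaf, and of $(P_{v_1}\otimes_vP_{v_2})(q)$ at an inner node. If there is a candidate, we take one that maximizes the first coordinate minus the second, breaking ties lexicographically. We round its first coordinate up and its second down to $\F(\delta,1)$, and store the result. Induction along $T$ shows:
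\begin{enumerate}[label=(\alph*)]
\item for each $x\in S_v(q)$ there is $p\in P_v(q)$ with $p_1-p_2\ge x_1-x_2$;
\item for each $p\in P_v(q)$ there is $x\in S_v(q)$ with $p_1\le\rho x_1$ and $p_2\ge x_2/\rho$.
\end{enumerate}
We accept if $p_1\le p_2$ for all $q\in Q^-$ and $p\in P_\rt(q)$. In that case (a) gives $bt\le(b+1)t'$ for every $\bar Y$ violating $\psi$, so the formula scaled by $\beta$ holds. Conversely, if the formula holds, then (b) gives $p_1\le\rho bt\le\rho bt'\le(b+1)t'/\rho\le p_2$ for a suitable $\bar Y$. A label consists of $2|Q|$ numbers of size at most $f\cdot bM^2n$, so Observation~\ref{obs:float} gives the size bound.
\end{proof}

\section{Several One-Sided Comparisons}\label{sec:many}

This section proves the main technical result.

\begin{theorem}\label{thm:many}
Let $\psi$ be a $\CMSO_1$-formula, let $[d]$ be the disjoint union of $I$ and $J$, let $t_1,\dots,t_d$ be weight terms over $\bar X\bar Y$, and let $\theta_1,\dots,\theta_d$ be positive integers. Then
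\begin{equation}\label{eq:clause}
\forall\bar Y\ \Bigl(\psi\ \lor\ \bigvee_{i\in I}t_i\le\theta_i\ \lor\ \bigvee_{i\in J}\theta_i\le t_i\Bigr)
\end{equation}
has a $\beta$-tester of size at most $2^{f\cdot b^{d-1}\ell^{4d}}$, where $\ell=\log(2bh)$.
\end{theorem}

We apply Fact~\ref{fact:aut} to $\psi$, fix an assignment to $\bar X$, and describe the labeling that belongs to it. Set
\[
\eta=\frac1{16b},\qquad\kappa=\frac{\eta}{36d}.
\]
Let $\mu$ be the largest power of two that is at most $\eta^2/(36d)$, and let $\zeta$ be the largest power of two that is at most $\mu/n$. Note that $\beta=1+16\eta$ and $1/\beta\le1-8\eta$.

\subsection{Counterexamples as Vectors}

Consider a leaf $v$ and a choice of its memberships in $\bar Y$, leading to the state $q$. For each $i$, divide the contribution of $v$ to $t_i$ by $\theta_i$, cap it at $2$, and round it down to a multiple of $\zeta$. Put the resulting vector into $S_v(q)$, together with all vectors obtained from it by setting some coordinates in $I$ to zero. For inner nodes let $S_v=S_{v_1}\otimes_vS_{v_2}$.

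\begin{lemma}\label{lem:vectors}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $q\in Q^-$ and $x\in S_\rt(q)$ has $x_i>1$ for $i\in I$ and $x_i<1-\eta$ for $i\in J$, then \textup{(\ref{eq:clause})} is false.
\item If \textup{(\ref{eq:clause})} scaled by $\beta$ is false, then there are $q\in Q^-$ and $x\in S_\rt(q)\cap[0,4]^d$ with $x_i\ge1+15\eta$ for $i\in I$ and $x_i\le1-8\eta$ for $i\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ arise from an assignment to $\bar Y$. Then $x_i\le t_i/\theta_i$. If no contribution to coordinate $i$ was set to zero, then also $x_i\ge\min(t_i/\theta_i,2)-\eta$, because $n\zeta\le\eta$. This proves (a).

For (b), take $\bar Y$ violating $\psi$ with $t_i>\beta\theta_i$ for $i\in I$ and $\beta t_i<\theta_i$ for $i\in J$. Its vector satisfies the stated inequalities, except that coordinates in $I$ may exceed $4$. In such a coordinate, set contributions to zero one at a time until the sum is at most $4$. Each contribution is at most $2$, so the sum stays above $2$.
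\end{proof}

\subsection{Small Vectors}

The set of \emph{directions} is $\Lambda=\{\lambda\in(\kappa\mathbb Z)^d\mid\|\lambda\|_\infty=1\}$. Since $1/\kappa$ is an integer, every vector of maximum norm $1$ is within $\kappa$ of a direction in that norm. Moreover $|\Lambda|\le2d(2/\kappa+1)^{d-1}$.

Let $\delta_1=\eta/(2(h+1))$. For each $\lambda\in\Lambda$ we define families $K^\lambda_v$ and $L^\lambda_v$ bottom-up. We set $K^\lambda_v=S_v$ at leaves and $K^\lambda_v=L^\lambda_{v_1}\otimes_vL^\lambda_{v_2}$ at inner nodes. If $K_v^\lambda(q)\cap[0,\mu]^d$ is empty, so is $L^\lambda_v(q)$. Otherwise we take a vector $z$ of this set that maximizes $\lambda\cdot z$, breaking ties lexicographically. We round it to $\F(\delta_1,\zeta)$, upwards in the coordinates with $\lambda_i\ge0$ and downwards in the others. The result is the only element of $L^\lambda_v(q)$. The rounding does not decrease $\lambda\cdot z$, and it does not leave $[0,\mu]^d$ because $\mu\in\F(\delta_1,\zeta)$.

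The vectors in $K_v(q)=\bigcup_\lambda K_v^\lambda(q)$ are the \emph{seeds} at $v$. They may lie outside $[0,\mu]^d$. Since $(1+\delta_1)^{h+1}\le1+\eta$, induction along $T$ gives the following.

\begin{observation}\label{obs:seeds}
For every $z\in K_v(q)$ there is $x\in S_v(q)$ with $x_i/(1+\eta)\le z_i\le(1+\eta)x_i$ for all $i$.
\end{observation}

A \emph{derivation} assigns to every node a state $q_v$ and a vector $x_v\in S_v(q_v)$ such that $q_v=q_{v_1}*_vq_{v_2}$ and $x_v=x_{v_1}+x_{v_2}$ at inner nodes. Every vector in $S_\rt(q)$ is the root vector of a derivation with $q_\rt=q$. A \emph{cut} is a set of nodes that meets every root-to-leaf path exactly once. Let $N=\lceil9dh/\mu\rceil+1$.

\begin{lemma}\label{lem:steer}
For every derivation with $x_\rt\in[0,4]^d$ there are a cut $F$ with $|F|\le N$ and seeds $z_u\in K_u(q_u)$ for $u\in F$ such that
\[\Bigl\|\sum_{u\in F}z_u-x_\rt\Bigr\|_\infty\le\eta.\]
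\end{lemma}

\begin{proof}
We build $F$ one node at a time. We maintain a set of \emph{open} nodes, disjoint from $F$, that forms a cut together with $F$. Initially $F$ is empty and the root is open. We also maintain that the error $e=\sum_{u\in F}(z_u-x_u)$ satisfies $\|e\|_2\le\eta$.

\emph{One step.} Pick an open node $w$. Choose $\lambda\in\Lambda$ within $\kappa$ of $-e/\|e\|_\infty$, or arbitrarily if $e=0$. Visit the nodes of the subtree of $w$, children before parents. For a visited node $u$, define $c_u=x_u$ if $u$ is a leaf. Otherwise let $c_u$ be the sum of the elements of $L^\lambda_{u_1}(q_{u_1})$ and $L^\lambda_{u_2}(q_{u_2})$. Call $u$ \emph{critical} if $x_u$ or $c_u$ lies outside $[0,\mu]^d$. Stop at the first critical node, or at $w$ if there is none.

We claim that each visited $c_u$ is defined, lies in $K^\lambda_u(q_u)$, and satisfies $\lambda\cdot c_u\ge\lambda\cdot x_u$. Indeed, if this holds for a node $u$ that is not critical, then $L_u^\lambda(q_u)$ has an element $z\in[0,\mu]^d$ with $\lambda\cdot z\ge\lambda\cdot c_u\ge\lambda\cdot x_u$. The claim follows by induction.

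Let $u$ be the node where we stop. Add it to $F$ with $z_u=c_u$. Then replace $w$, in the set of open nodes, by the siblings of the nodes other than $w$ on the path from $u$ to $w$.

\emph{The error.} Let $\Delta_u=z_u-x_u$. If $u$ is a leaf, then $\Delta_u=0$. Otherwise its children are not critical, so $z_u,x_u\in[0,2\mu]^d$. In both cases $\|\Delta_u\|_\infty\le2\mu$ and $\lambda\cdot\Delta_u\ge0$. By the choice of $\lambda$, the latter gives $e\cdot\Delta_u\le\eta\kappa\|\Delta_u\|_1$. Hence
\begin{equation}\label{eq:step}
\|e+\Delta_u\|_2^2\le\|e\|_2^2+(2\eta\kappa+2\mu)\|\Delta_u\|_1.
\end{equation}
The new error has maximum norm at most $\eta+2\mu\le1$. All vectors $x_u,z_u$ are nonnegative, and $\sum_{u\in F}\|x_u\|_1\le\|x_\rt\|_1\le4d$. So the new set $F$ satisfies $\sum_{u\in F}\|z_u\|_1\le5d$, and
\begin{equation}\label{eq:mass}
\sum_{u\in F}\|\Delta_u\|_1\le\sum_{u\in F}\bigl(\|x_u\|_1+\|z_u\|_1\bigr)\le9d.
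\end{equation}
Summing (\ref{eq:step}) over all steps so far, the squared norm of the new error is at most $18d(\eta\kappa+\mu)\le\eta^2$. Thus the invariant is preserved.

\emph{The size of $F$.} When no node is open, $F$ is a cut and $\sum_{u\in F}x_u=x_\rt$. A step that stops at a critical node contributes more than $\mu$ to the middle sum in (\ref{eq:mass}), so there are at most $9d/\mu$ such steps. Every node strictly above $F$ is a proper ancestor of a node where one of these steps stopped. There are therefore at most $9dh/\mu$ nodes strictly above $F$. As $T$ is binary, $F$ has exactly one node more.
\end{proof}

\subsection{Table Computation}

It remains to search for short sums of seeds. Write $x\preceq y$ if $x_i\le y_i$ for $i\in I$ and $x_i\ge y_i$ for $i\in J$. This means that $y$ is at least as good a counterexample as $x$. For $\rho>0$, let $x^{\langle\rho\rangle}$ arise from $x$ by multiplying the coordinates in $I$ by $\rho$ and dividing those in $J$ by $\rho$. Both notions are compatible with addition. Set
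\[
m=\lceil\log(h+1)\rceil,\qquad R=(m+1)\lceil\log N\rceil,\qquad s_r=1+r(m+1),\qquad\delta=\frac{\eta}{2s_R}.
\]
Then $(1+\delta)^{s_R}\le1+\eta$. Let $\xi$ be the largest power of two that is at most $\eta/N$, and let $\Gamma=\F(\delta,\xi)\cap[0,8]$. The \emph{shadow} of a set $S\subseteq\R_{\ge0}^d$ is
\[
\sh(S)=\{y\in\Gamma^d\mid y\preceq x\text{ for some }x\in S\}.
\]
A union of shadows is a shadow. A shadow is determined by its $\preceq$-largest point, if any, on each line parallel to the last axis. Hence there are at most $(|\Gamma|+1)^{|\Gamma|^{d-1}}$ shadows.

We work with families $A(q)$ and matrices $C(q,q')$ of shadows, indexed by states. Unions are taken entrywise, and products are defined by
\begin{align*}
(C\circ A)(q)&=\sh\Bigl(\bigcup_{q'}C(q,q')+A(q')\Bigr),\\
(C\circ C')(q,q'')&=\sh\Bigl(\bigcup_{q'}C(q,q')+C'(q',q'')\Bigr).
\end{align*}
For a node $u$ other than the root and $0\le j\le m$, let $a_j(u)$ be the nearest proper ancestor of $u$ whose depth is divisible by $2^j$. The root has depth $0$. Thus $a_0(u)$ is the parent of $u$, and $a_{j+1}(u)$ is either $a_j(u)$ or $a_j(a_j(u))$.

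We define families $A^0_v,\dots,A^R_v$ in rounds, starting from $A^0_v(q)=\sh(K_v(q))$. The matrix $C^r_j(u)$ will describe what can be added on the way from $u$ up to $a_j(u)$. Given all $A^r_v$, we proceed as follows.
\begin{enumerate}
\item Let $u$ have sibling $u'$. The set $C_0^r(u)(q,q')$ is the union of the sets $A^r_{u'}(q'')$ over all $q''$ such that state $q'$ at $u$ and state $q''$ at $u'$ give state $q$ at their parent.
\item For $j<m$, let $C^r_{j+1}(u)=C_j^r(u)$ if $a_{j+1}(u)=a_j(u)$. Otherwise let
\[C^r_{j+1}(u)=C^r_j(a_j(u))\circ C^r_j(u).\]
\item Let $A^{r+1}_v$ be the union of $A^r_v$ and all $C^r_j(u)\circ A^r_u$ with $0\le j\le m$ and $a_j(u)=v$.
\end{enumerate}

\begin{lemma}\label{lem:sound}
For every $y\in A^R_\rt(q)$ there is $x\in S_\rt(q)$ with $y\preceq x^{\langle1+\eta\rangle}$.
\end{lemma}

\begin{proof}
Let $\hat S_v(q)$ be the set of all $y\in\R^d_{\ge0}$ with $y\preceq x^{\langle1+\eta\rangle}$ for some $x\in S_v(q)$. These sets are closed downwards under $\preceq$ within $\R_{\ge0}^d$. They satisfy $(\hat S_{v_1}\otimes_v\hat S_{v_2})(q)\subseteq\hat S_v(q)$, and $K_v(q)\subseteq\hat S_v(q)$ by Observation~\ref{obs:seeds}. Hence the inclusions
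\[
A^r_v(q)\subseteq\hat S_v(q)\qquad\text{and}\qquad C^r_j(u)(q,q')+\hat S_u(q')\subseteq\hat S_{a_j(u)}(q)
\]
hold for $A^0$ and are preserved by each of the three steps.
\end{proof}

\begin{lemma}\label{lem:complete}
For every $x\in S_\rt(q)\cap[0,4]^d$ there is $y\in A^R_\rt(q)$ with $y_i\ge(x_i-2\eta)/(1+\eta)$ for $i\in I$ and $y_i\le(1+\eta)(x_i+2\eta)$ for $i\in J$.
\end{lemma}

\begin{proof}
Fix a derivation of $x$, and take $F$ and the seeds $z_u$ from Lemma~\ref{lem:steer}. For $u\in F$, round $z_u$ to multiples of $\xi$, downwards on $I$ and upwards on $J$, and call the result $y_u$. For $v$ strictly above $F$ let $y_v=y_{v_1}+y_{v_2}$. Since $N\xi\le\eta$, we have $\|y_\rt-x\|_\infty\le2\eta$. In particular all $y_v$ lie in $[0,6]^d$.

Say that a set \emph{covers $y$ with loss $s$} if it contains a vector $\succeq y^{\langle(1+\delta)^{-s}\rangle}$. We use the following rule.
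\begin{quote}
$(\ast)$\quad If $S,S'\subseteq\Gamma^d$ cover nonnegative vectors $y,y'$ with loss $s<s_R$, and $y+y'\in[0,6]^d$, then $\sh(S+S')$ covers $y+y'$ with loss $s+1$.
\end{quote}
To see this, add the two covering vectors. The sum has coordinates in $\xi\N$, and those in $J$ are at most $6(1+\eta)\le8$. Round them up to $\Gamma$, and round those in $I$ down to $\Gamma$. Each coordinate changes by a factor of at most $1+\delta$, except that a coordinate in $I$ may drop to $8$, which is still large enough. The same rounding applied to $y_u$ shows that $A^0_u(q_u)$ covers $y_u$ with loss $s_0=1$ for $u\in F$.

We prove the following by induction on $p\le\lceil\log N\rceil$. \emph{If $v$ lies on or above $F$ and its subtree contains at most $2^p$ nodes of $F$, then $A^r_v(q_v)$ covers $y_v$ with loss $s_r$ whenever $p(m+1)\le r\le R$.} For the root and $r=R$, this is the lemma.

The sets $A_v^r$ grow with $r$, so the claim holds for $v\in F$. This includes the case $p=0$. Otherwise, walk down from $v$, always to a child whose subtree has at least as many nodes of $F$ as that of its sibling. We reach some $u^*\in F$. The sibling of each node of this path other than $v$ has at most $2^{p-1}$ nodes of $F$ in its subtree. The induction hypothesis applies to these siblings in all rounds $r\ge r_0=(p-1)(m+1)$. For $r_0\le r<R$, induction on $j$ with $(\ast)$ now gives
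\begin{equation}\label{eq:ctx}
C^r_j(u)(q_{a_j(u)},q_u)\ \text{ covers }\ y_{a_j(u)}-y_u\ \text{ with loss }s_r+j
\end{equation}
whenever $u$ and $a_j(u)$ both lie on the path.

Next we split the path into jumps, starting from $u^0=v$. Given $u^i\ne u^*$, let $j\le m$ be largest such that $2^j$ divides $\dep(u^i)$. Let $u^{i+1}$ be the node of the path at depth $\min(\dep(u^i)+2^j,\dep(u^*))$. Then $a_j(u^{i+1})=u^i$. If $u^{i+1}\ne u^*$, then $2^j\le h<2^m$, so $\dep(u^i)$ is an odd multiple of $2^j$, and $2^{j+1}$ divides $\dep(u^{i+1})$. Thus $j$ increases with each jump, and $u^k=u^*$ for some $k\le m+1$.

The set $A^{r_0}_{u^k}(q_{u^k})$ covers $y_{u^k}$ with loss $s_{r_0}$. Suppose that $A^r_{u^{i+1}}(q_{u^{i+1}})$ covers $y_{u^{i+1}}$ with loss $s_r$, where $r_0\le r<R$. Then (\ref{eq:ctx}), $(\ast)$ and step~3 show that $A^{r+1}_{u^i}(q_{u^i})$ covers $y_{u^i}$ with loss $s_r+m+1=s_{r+1}$. After $k$ rounds we reach $v$, and $r_0+k\le p(m+1)$.
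\end{proof}

\subsection{Deriving the Tester from the Table}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
We reject if for some $q\in Q^-$ there is $y\in A^R_\rt(q)$ with
\[
y_i>1+\eta\ \text{ for }i\in I\qquad\text{and}\qquad y_i<1-4\eta\ \text{ for }i\in J.
\]

\emph{Correctness.} If we reject, Lemma~\ref{lem:sound} gives $x\in S_\rt(q)$ with $x_i>1$ on $I$ and $x_i<(1+\eta)(1-4\eta)<1-\eta$ on $J$. By Lemma~\ref{lem:vectors}(a), the formula (\ref{eq:clause}) is false. Conversely, suppose that (\ref{eq:clause}) scaled by $\beta$ is false. Lemmas~\ref{lem:vectors}(b) and~\ref{lem:complete} give $y$ with $y_i\ge(1+13\eta)/(1+\eta)>1+\eta$ on $I$ and $y_i\le(1+\eta)(1-6\eta)<1-4\eta$ on $J$. So we reject.

\emph{Local rules.} Steps 2 and 3 refer to distant nodes. To make them local we introduce, for $u\neq\rt$,
\[
D^r_j(u)=C^r_j(a_j(u)),\qquad E^r_j(u)=\bigcup_{u'}C^r_j(u')\circ A^r_{u'},
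\]
where $u'$ ranges over the nodes in the subtree of $u$ with $a_j(u')=a_j(u)$. At the root, all entries of $C$, $D$ and $E$ are empty. The label of $v$ consists of all $L_v^\lambda$, $A^r_v$, $C^r_j(v)$, $D^r_j(v)$ and $E^r_j(v)$.

The families $L_v^\lambda$ and $A^0_v$ are determined by the letter of $v$ or by the labels of its children. Step~1 involves only two siblings, and step~2 involves only $C_j^r(u)$ and $D^r_j(u)$. The remaining entries obey these rules.
\begin{itemize}
\item For a child $u$ of $v$, the matrix $D^r_j(u)$ equals $C^r_j(v)$ if $2^j$ divides $\dep(v)$, and $D^r_j(v)$ otherwise.
\item For $v\ne\rt$, the family $E^r_j(v)$ equals $C^r_j(v)\circ A^r_v$. If $v$ is an inner node and $2^j$ does not divide $\dep(v)$, we also add $E^r_j(v_1)\cup E^r_j(v_2)$.
\item The family $A^{r+1}_v$ equals $A^r_v$. If $v$ is an inner node, we also add $E^r_j(v_1)\cup E^r_j(v_2)$ for all $j\le m$ such that $2^j$ divides $\dep(v)$.
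\end{itemize}
Each rule involves only a node and its children. The rules have a unique solution. They first determine $L$ and $A^0$ bottom-up. In round $r$ they then determine $C^r_0,D^r_0,C^r_1,D^r_1,\dots$, with each $D_j^r$ computed top-down, then the $E^r_j$ bottom-up, and finally $A^{r+1}$.

\emph{Size.} We let the implied constants depend on $d$. Then $m,\log N=\bigoh(\ell)$, $R=\bigoh(\ell^2)$, $1/\delta=\bigoh(b\ell^3)$ and $|\Gamma|=\bigoh(b\ell^4)$. A label contains $\bigoh(|Q|^2\ell^3)$ shadows. Each takes $\bigoh((b\ell^4)^{d-1}\ell)$ bits, for a total of $\bigoh(|Q|^2b^{d-1}\ell^{4d})$. A label also contains $|Q||\Lambda|=\bigoh(|Q|b^{d-1})$ sets $L_v^\lambda(q)$. Their coordinates take $\bigoh(bh\log n)$ possible values by Observation~\ref{obs:float}. As $\log n\le h$, each of these sets takes $\bigoh(\ell)$ bits.
\end{proof}

\section{Final Algorithm}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
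We may assume that $1/\eps$ is an integer. It suffices to compute $\bar W$ with $\target(\bar W)\ge\opt(\phi)$ that is $\bot$ or satisfies $\phi[1+\eps]$. Such a tuple serves as $\bar W^+$. Running the same algorithm on $\phi[1/(1+\eps)]$, with denominators cleared, gives $\bar W^-$. Let $b=12/\eps$ and $\beta=1+1/b$, so that $\beta^6\le e^{\eps/2}\le1+\eps$.

\emph{Step 1: Positive terms.} Replace $t\le t'$ by $t+1\le t'+1$, and $t<t'$ by $t+2\le t'+1$. The new formula $\phi_1$ is equivalent to $\phi$, and all its terms have positive values. Let $1\le\gamma<2$ and $t,t'\in\N$ with $t+1\le\gamma(t'+1)$. If $t'=0$, then $t=0$. Otherwise $t\le(2\gamma-1)t'$. In both cases $t\le\gamma^2t'$. Applying this to $t+1$ handles the strict comparisons. Hence $\phi_1[\gamma]$ implies $\phi[\gamma^2]$.

\emph{Step 2: Clauses.} Move the existential quantifiers outside the blocks to the front, and treat their variables as free variables that do not occur in the target. Vertex variables become singleton sets. Consider a block $\forall\bar Y\chi$ with occurrences of comparisons $c_1,\dots,c_p$. For $S\subseteq[p]$, let $\chi_S$ be the \CMSO-formula obtained by replacing $c_i$ by true for $i\in S$ and by false otherwise. The $c_i$ occur positively and contain no variable quantified in $\chi$. Therefore
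\[
\chi\ \equiv\ \bigwedge_{S\subseteq[p]}\Bigl(\chi_S\lor\bigvee_{i\notin S}c_i\Bigr),
\]
and this remains true after scaling the comparisons. Distribute $\forall\bar Y$ over the conjunction and move the comparisons without $\bar Y$ out of its scope. If no comparison remains in a scope, add the disjunct $2\le1$, which stays false under scaling by less than $2$.

Now $\phi_1$ is a positive Boolean combination of clauses of two kinds. Those of the first kind have the form required by Lemma~\ref{lem:single}, possibly with $\bar Y$ empty. Those of the second kind are $\forall\bar Y(\psi\lor c_1\lor\dots\lor c_r)$ with $2\le r\le d$ one-sided comparisons.

\emph{Step 3: Thresholds.} Each comparison in a clause of the second kind has a side $s(\bar X)$ without universal variables. For each of them we guess a positive number $\theta\in\F(1/b,1)$, up to $\beta$ times the largest possible value of $s$. If the comparison is $t\le s$, we replace it by $t\le\theta$ and add the conjunct $b\theta\le(b+1)s$ to the whole formula. If it is $s\le t$, we replace it by $\theta\le t$ and add the conjunct $bs\le(b+1)\theta$. Call the result $\phi_\theta$. There are $(b\log(Mn))^f$ guesses.

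Every solution of $\phi_1$ satisfies some $\phi_\theta$: round $s$ up in the first case and down in the second. Conversely, $\phi_\theta[\beta]$ implies $\phi_1[\beta^3]$, and hence $\phi[\beta^6]$.

\emph{Step 4: Optimization.} Lemma~\ref{lem:single}, Theorem~\ref{thm:many} and Observation~\ref{obs:dp} give a $\beta$-tester for each $\phi_\theta$. We return the best tuple accepted by any of them, or $\bot$ if there is none. By Step~3, this tuple is as required.

\emph{Running time.} Apart from computing $T$, the algorithm takes time $n(\log(Mn)/\eps)^f$ if $d=1$. If $d\ge2$ there is an additional factor $2^{f\cdot g}$ with
\[
g=(1/\eps)^{d-1}\bigl(\log(1/\eps)+\log\log n\bigr)^{4d}.
\]
If $\log n\le(1/\eps)^{2d}$, then $g\le(2d+1)^{4d}(1/\eps)^{d-1}\log^{4d}(1/\eps)$. Otherwise $g\le\sqrt{\log n}\,(2\log\log n)^{4d}$, and so $2^{f\cdot g}\le f'\cdot n^{0.0001}$ for a computable function $f'$ of the parameters. Likewise $(\log n)^f\le f'\cdot n^{0.0001}$. Together with Fact~\ref{fact:dec}, this gives the bounds for cliquewidth.

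For treewidth, subdivide all edges, mark the new vertices with a color, and let them inherit the colors and weights of their edges. The query becomes a \wideMSO$_1$-query of the same breadth on a graph with at most $(\tw(G)+1)n$ vertices. The second part of Fact~\ref{fact:dec} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Replace $t<t'$ by $t+1\le t'$. All terms take integer values up to some $U\le f\cdot M^2n$. For $\eps=1/(4U)$, the inequality $t\le(1+\eps)^2t'$ implies $t\le t'$. Hence $\bar W^+$ is an optimal solution whenever one exists.
\end{proof}

\section{Hardness for More General Formulas}\label{sec:hardness}

All queries in this section have target $0$.

\subsection{The Dependence on the Accuracy}

\begin{theorem}\label{thm:eth}
Let $\Pi$ consist of $d\ge2$ pairs from $\{(1,0),(0,1)\}$. A \textsc{3-Sat} instance with $N$ variables can be transformed in polynomial time into a forest, a formula $\phi$ of bounded length that fits $\Pi$, and a number $\eps$ with $M,1/\eps=\bigoh(N^{1/(d-1)})$, such that every $(1+\eps)$-approximate answer decides the instance.
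\end{theorem}

\begin{proof}
Let $I\subseteq[d]$ index the pairs $(1,0)$, and $J$ the others. Let $D_0=\lceil N^{1/(d-1)}\rceil$ and $D=dD_0$. Give the variables $x$ distinct vectors $u(x)\in\N^d$ with coordinate sum $D$, choosing the first $d-1$ coordinates below $D_0$. Then $x\ne x'$ if and only if $u_i(x)>u_i(x')$ for some $i$.

Each clause becomes a star with one leaf per literal, colored by its sign. For $i\in J$, a positive occurrence of $x$ gets weight $w_i=u_i(x)$ and a negative one gets $w_i=D-u_i(x)$. For $i\in I$ the two values are exchanged. The formula $\phi(X)$ says that $X$ consists of one leaf from each star, and that
\[
\forall Y\ \Bigl(\psi(X,Y)\ \lor\ \bigvee_{i\in I}2w_i(Y)\le2D-1\ \lor\ \bigvee_{i\in J}2D+1\le2w_i(Y)\Bigr).
\]
Here $\psi$ is false exactly if $Y$ consists of one positive and one negative leaf of $X$. If these are occurrences of $x$ and $x'$, then the $i$th comparison holds if and only if $u_i(x)>u_i(x')$. So $\phi(X)$ says that $X$ selects a literal from every clause and never selects complementary literals.

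For such $Y$, the two sides of each comparison are distinct integers of size at most $4D$. With $\eps=1/(13D)$, scaling by a factor between $(1+\eps)^{-2}$ and $(1+\eps)^2$ changes a right side by less than $1$. The set of solutions is therefore unaffected.
\end{proof}

\subsection{Inapproximable Profiles}

\begin{theorem}\label{thm:hard}
Let $\Pi$ be one of
\[
\{(1,0),(1,1)\},\qquad\{(0,1),(1,1)\},\qquad\{(2,0)\},\qquad\{(0,2)\}.
\]
For every constant $\alpha\ge1$, computing $\alpha$-approximate answers to queries that fit $\Pi$ is \textup{W[1]}-hard parameterized by $|\phi|$, even on trees with $M\le n^{\bigoh(1)}$.
\end{theorem}

We reduce from \textsc{Multicolored Clique}, which is W[1]-hard~\cite{CyganFKLMPPS15}. The input is a graph $H$ with vertex classes $V_1,\dots,V_k$ and no edges inside a class. The question is whether $H$ has a clique meeting all classes. We may assume that $k\ge2$ and that every two classes are joined by an edge.

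In this subsection let $\beta=\lceil\alpha^2\rceil$ and $B=12\beta^4$. We construct a tree $G$ and a formula $\phi$ such that $\phi[1/\beta]$ has a solution for yes-instances, and $\phi[\beta]$ has none for no-instances. Either half of an $\alpha$-approximate answer then decides the instance.

\paragraph{Encoding of Vertices.}
Let $L=\lceil\log|V(H)|\rceil$ and $s=4^B$. A word in $[s]^L$ agrees in at least $L/B$ positions with at most $2^Ls^{L-L/B}=s^L/2^L$ words. So we can greedily choose codewords $c(v)\in[s]^L$ for $v\in V(H)$ such that any two agree in fewer than $L/B$ positions. This takes polynomial time because $s$ is a constant.

\paragraph{Construction of $G$.}
Let $K\in\{B,B^2\}$, and start with the complete $K$-ary tree of height $L$. Its leaves are \emph{cells} and its inner nodes are \emph{hubs}. The \emph{height} of a hub is its distance to the cells below it. Give each cell one child for each edge $e$ of $H$, colored by the two classes that $e$ joins. For each endpoint $v\in V_i$ of $e$ and each $j\in[L]$, give this child a leaf with color $(i,c(v)_j)$. This leaf is an \emph{item} of \emph{index} $j$. Further colors mark the root, the hubs and the cells. The tree has polynomial size, and the number of colors depends only on $k$ and $\alpha$.

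An item of index $j$ has weights
\[
p_1=B^{L-j},\qquad p_2=B^{2(L-j)},\qquad p_3=B^j,
\]
and a hub of height $j$ has weights $P_1=K^jB^{L-j}$ and $P_2=K^jB^{2(L-j)}$. All other weights are zero. All weights are polynomial in $|V(H)|$.

\paragraph{Assignments and Challenges.}
The free variables are $X$ and $X_{i,\sigma}$ for $i\in[k]$, $\sigma\in[s]$. An assignment is \emph{valid} if two conditions hold. First, $X$ contains, for each cell and each pair of classes, exactly one child of the cell with that color. Second, each hub lies in exactly one set $X_{i,\sigma}$ for each $i$.

An item of color $(i,\sigma)$ below a hub $w$ \emph{contradicts} $w$ if its parent is in $X$ and $w\notin X_{i,\sigma}$. A \emph{challenge at $w$} is a nonempty set of items that contradict $w$, with at most one item below each cell. All these notions are definable in $\CMSO_1$ by formulas whose length depends only on $k$ and $\alpha$. Finally, a cell is \emph{$j$-good} if it has an item of index $j$ that contradicts its ancestor of height $j$.

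\begin{lemma}\label{lem:gap}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For a yes-instance, there is a valid assignment in which no challenge at a hub $w$ contains an item of index $\hgt(w)$.
\item For a no-instance and any valid assignment, there is $j\in[L]$ such that at most a $1/B$ fraction of the cells are not $j$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $v_1,\dots,v_k$ be a clique with $v_i\in V_i$. Select its edges below every cell, and put each hub of height $j$ into the sets $X_{i,c(v_i)_j}$.

For (b), consider any cell. Its selected edges do not form a clique, so two of them have different endpoints $v,v'$ in the same class. If $c(v)_j\neq c(v')_j$, then one of the two corresponding items of index $j$ contradicts the ancestor of height $j$. The cell is therefore $j$-good for all but at most $L/B$ values of $j$. Averaging over the cells gives (b).
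\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Each formula below is conjoined with the statement that the assignment is valid. For yes-instances we use the assignment of Lemma~\ref{lem:gap}(a). For no-instances we fix any valid assignment, and take $j$ from Lemma~\ref{lem:gap}(b).

\paragraph{Two Comparisons of Level One.}
Let $\psi$ be false exactly if $W=\{w\}$ for a hub $w$ and $Y$ is a challenge at $w$. Consider
\[
\forall W\,\forall Y\ \bigl(\psi\ \lor\ 3\beta\,p_1(Y)\le P_1(W)\ \lor\ 3\beta\,P_2(W)\le p_2(Y)\bigr).
\]
For $K=B$, all hubs have $P_1=B^L$. Substituting this constant for $P_1(W)$ gives a formula that fits $\{(1,0),(1,1)\}$. For $K=B^2$, all hubs have $P_2=B^{2L}$, and we obtain a formula that fits $\{(0,1),(1,1)\}$. The analysis is the same in both cases.

In a no-instance, some hub $w$ of height $j$ has at least half of its $K^j$ cells $j$-good. Let $Y$ contain one contradicting item of index $j$ from each of these cells. Then $p_1(Y)\ge P_1(w)/2$ and $p_2(Y)\le P_2(w)$. Both comparisons fail, even when scaled by $\beta$.

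In a yes-instance, let $Y$ be a challenge at a hub $w$ of height $j$. For an item of $Y$ with index $j'$, put $u=B^{j-j'}$. As $j'\ne j$, we have $u\le1/B$ or $u\ge B$, and thus $u\le(1+u^2)/B$. Summing over the at most $K^j$ items and dividing by $K^j$ gives
\[
\frac{p_1(Y)}{P_1(w)}\le\frac1B\Bigl(1+\frac{p_2(Y)}{P_2(w)}\Bigr).
\]
If the second comparison fails when scaled by $1/\beta$, the right side is at most $(1+3\beta^2)/B\le1/(3\beta^2)$. Then the first comparison holds when scaled by $1/\beta$.

\paragraph{Attacks and Responses.}
For the remaining two profiles let $K=B$. An \emph{attack} is a pair $(W,Y)$, where $W$ is a set of hubs none of which lies below another, and $Y$ is the union of one challenge $Y_w$ at each $w\in W$. Note that
\begin{equation}\label{eq:kraft}
\sum_{w\in W}B^{\hgt(w)}\le B^L.
\end{equation}
A \emph{response} is a triple $\bar Z=(Z_1,Z_2,Z_3)$ of one of the following kinds, where the two sets not mentioned are empty.
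\begin{enumerate}[label=(R\arabic*)]
\item $Z_1=Y_w$ for some $w\in W$.
\item $Z_2$ consists of exactly one item from each $Y_w$.
\item $Z_3$ is the set of cells with no item of $Y$ below them.
\end{enumerate}
Its \emph{value} is $t=p_1(Z_1)+p_3(Z_2)+B|Z_3|$. Attacks and responses are definable in $\CMSO_1$.

\paragraph{The Profile $\{(2,0)\}$.}
The formula says that every attack has a response of kind (R1) or (R2) with $3\beta t\le B^L$. It has the prefix $\forall W\forall Y\exists\bar Z$ and only this one comparison.

In a no-instance, let $W$ be the set of hubs of height $j$ at least half of whose cells are $j$-good. At most a $2/B$ fraction of the hubs of height $j$ fail this, so $|W|\ge B^{L-j}/2$. Let $Y_w$ contain one contradicting item of index $j$ from each $j$-good cell below $w$. Every response of kind (R1) or (R2) has value at least $B^L/2$, so the comparison scaled by $\beta$ fails.

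In a yes-instance, consider any attack. If some $Y_w$ contains only items of index greater than $\hgt(w)$, then $p_1(Y_w)\le B^{L-1}$. Otherwise each $Y_w$ contains an item of index less than $\hgt(w)$. By (\ref{eq:kraft}), these items form a response of value at most $B^{L-1}$. Since $B\ge3\beta^2$, the comparison scaled by $1/\beta$ holds in both cases.

\paragraph{The Profile $\{(0,2)\}$.}
The formula says that every attack has a response, of any kind, with $2\beta B^L\le t$.

In a no-instance, let $Y$ contain one item of index $j$ from each $j$-good cell, contradicting its ancestor of height $j$. Let $W$ be the set of these ancestors. Responses of kinds (R1) and (R2) have value at most $B^j\cdot B^{L-j}$. The response of kind (R3) has value at most $B\cdot B^L/B$. So $t\le B^L$, and the comparison scaled by $\beta$ fails.

In a yes-instance, we show that every attack has a response of value at least $B^{L+1}/4\ge2\beta^2B^L$. If $Y$ misses at least $B^L/4$ cells, we use (R3). Otherwise $|Y|>3B^L/4$. Call $w\in W$ \emph{dense} if $|Y_w|\ge B^{\hgt(w)}/2$. By (\ref{eq:kraft}), the other hubs account for at most $B^L/2$ items, so
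\[
\sum_{w\text{ dense}}B^{\hgt(w)}\ge B^L/4.
\]
If some dense $w$ has only items of index less than $\hgt(w)$ in $Y_w$, then $p_1(Y_w)\ge B^{L+1}/2$. Otherwise we choose an item of index greater than $\hgt(w)$ from $Y_w$ for each dense $w$, and any item for the other hubs of $W$. This is a response of kind (R2) with value at least $B^{L+1}/4$.
\end{proof}

\subsection{Proof of the Trichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
In cases (i) and (ii), a formula that fits $\Pi$ consists of $\exists\bar X_0$ followed by an admissible block with at most $d$ universal comparisons. Theorem~\ref{thm:main} gives the algorithms, and Theorem~\ref{thm:eth} gives the lower bounds in (ii).

Suppose that neither case applies. If $\Pi$ has an entry of at least $2$, then every formula that fits $\{(2,0)\}$ fits $\Pi$, or the same is true for $\{(0,2)\}$. Otherwise $\Pi$ contains $(1,1)$ and another pair different from $(0,0)$. Then every formula that fits $\{(1,0),(1,1)\}$ fits $\Pi$, or the same is true for $\{(0,1),(1,1)\}$. In each case Theorem~\ref{thm:hard} applies.
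\end{proof}

\end{document}
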